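\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\hatp}{\left(\begin{smallmatrix}&\bullet&\\ \bullet&&\bullet\end{smallmatrix}\right)}

\title{Sharp Bounds on 0--1 Matrices Forbidding Product Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a $k$-permutation and let $Q_\pi=P_\pi\otimes\hatp$ be the Kronecker product of its matrix with the ``hat'' pattern. Chalermsook, Pettie, and Yingchareonthawornchai proved that an $n\times n$ matrix avoiding $Q_\pi$ has at most $n(2^{O(k^2)}+O(\alpha(n))^{3k-2})2^{\alpha(n)}$ 1s, where $\alpha$ is the inverse-Ackermann function, and that $\Omega(n2^{\alpha(n)})$ 1s are possible for most $\pi$.

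We determine this extremal function up to a constant factor for \emph{every} $\pi$. For $k\ge2$,
\[
\Ex(Q_\pi,n)=\begin{cases}
\Theta\big(n\,\alpha(n)^{\max\{1,\;k-\max\{\pi(1),\pi(k)\}\}}\big)&\text{if $\pi$ is unimodal,}\\
\Theta\big(n\,\alpha(n)^{d(\pi)}\,2^{\alpha(n)}\big)&\text{otherwise,}
\end{cases}
\]
where $d(\pi)\in\{1,\dots,k-2\}$ is an explicit combinatorial parameter. It equals $k-2$ in the worst case and is $k-O(1)$ in probability for random $\pi$. We also prove the uniform bound $n(2^{O(k)}+O(\alpha(n)/k)^{3k-2})2^{\alpha(n)}$.
\end{abstract}

\section{Introduction}

A permutation $S$ \emph{avoids} a $k$-permutation $\pi$ if no subsequence of $S$ is ordered like $\pi$. Several general-purpose sorting algorithms speed up on such inputs, and forbidden 0--1 matrices are a standard way to prove it. A matrix $A$ \emph{contains} a pattern $R$ if $R$ can be obtained from $A$ by deleting rows, columns, and 1s. Otherwise $A$ is \emph{$R$-free}. Let $\Ex(R,n,m)$ be the largest \emph{weight} (number of 1s) of an $R$-free matrix with $n$ rows and $m$ columns, and let $\Ex(R,n)=\Ex(R,n,n)$.

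\paragraph{Product Patterns.}
Number rows from bottom to top, and let $P_\pi$ have a 1 in row $\pi(p)$ of each column $p$. Replacing each 1 by a hat gives the $2k\times3k$ pattern $Q_\pi=P_\pi\otimes\hatp$. Both the \textsc{Greedy} binary search tree~\cite{CGKMS} and the \textsc{SmoothHeap}~\cite{KS} sort pattern-avoiding inputs in time proportional to the extremal function of such a product. Chalermsook, Pettie, and Yingchareonthawornchai~\cite{CPY} proved
\begin{equation}\label{eq:cpy}
\Ex(Q_\pi,n)\le n\left(2^{O(k^2)}+O(\alpha(n))^{3k-2}\right)2^{\alpha(n)}.
\end{equation}
They also proved a lower bound of $\Omega(n2^{\alpha(n)})$ when $\pi$ contains $(3,1,2)$ or $(2,1,3)$. The remaining $2^{k-1}$ permutations are \emph{unimodal}: they increase and then decrease. The bounds of~\cite{CPY} match only for monotone $\pi$, where the answer is $\Theta(n\alpha(n))$.

\paragraph{Later Work.}
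Linear bounds on pattern-avoiding inputs have since been obtained by other algorithms, for offline search trees~\cite{BKO}, for sorting~\cite{Opler}, and for online search trees~\cite{DMWY,CQW}. These results do not bound $\Ex(Q_\pi,n)$, and to our knowledge (\ref{eq:cpy}) has not been improved. Geneson and Pettie~\cite{GP} survey the classification of patterns by their extremal functions. Their list of known sharp growth rates includes $n\alpha(n)$, $n2^{\alpha(n)}$, and $n\alpha(n)2^{\alpha(n)}$, but neither $n\alpha(n)^d$ nor $n\alpha(n)^d2^{\alpha(n)}$ for $d\ge2$. We show that product patterns attain all the rates in these two families.

\subsection{New Results}

\begin{definition}\label{def:d}
A \emph{directed subsequence} $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of $\pi$ is a subsequence of length $\ell\ge3$, read either from left to right or from right to left. Its \emph{tail} is $\sigma_1$. An \emph{interval} of $\sigma$ is a set of entries that are consecutive within $\sigma$ both in position and in value. It is \emph{proper} if it has between $2$ and $\ell-1$ entries. We call $\sigma$ \emph{rigid} if no proper interval contains its tail or its largest entry.

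Write $\sigma'\sqsubset\sigma$ if all entries of $\sigma'$ belong to $\sigma$, and neither $\sigma_1$ nor $\sigma_\ell$ occurs in $\sigma'$ except possibly as its tail. Let $d(\pi)$ be the largest $d$ for which $\pi$ has a \emph{chain} $\sigma^1\sqsubset\dots\sqsubset\sigma^d$ of rigid directed subsequences.
\end{definition}

\begin{theorem}\label{thm:main}
For every $k$-permutation $\pi$ with $k\ge2$,
\[
\Ex(Q_\pi,n)=\begin{cases}
\Theta_k\big(n\,\alpha(n)^{\max\{1,\;k-\max\{\pi(1),\pi(k)\}\}}\big)&\text{if $\pi$ is unimodal,}\\
\Theta_k\big(n\,\alpha(n)^{d(\pi)}\,2^{\alpha(n)}\big)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For example, $(3,1,2)$ and $(2,1,3)$ give $\Theta(n\alpha(n)2^{\alpha(n)})$, the other 3-permutations give $\Theta(n\alpha(n))$, and $(1,3,4,2)$ gives $\Theta(n\alpha(n)^2)$.

\begin{corollary}\label{cor:worst}
For $k\ge3$, the maximum of $\Ex(Q_\pi,n)$ over all $k$-permutations is $\Theta_k(n\,\alpha(n)^{k-2}2^{\alpha(n)})$, and $\pi=(k,1,2,\dots,k-1)$ attains this order. Every non-unimodal $\pi$ has $d(\pi)\ge1$. For every integer $c\ge2$, a uniformly random $\pi$ has $d(\pi)>k-2c$ with probability $1-O(1/c+c^2/k)$.
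\end{corollary}

Thus the exponent $3k-2$ in (\ref{eq:cpy}) can be lowered to $k-2$ and no further. The next two theorems make the dependence on $k$ explicit. Their implied constants are absolute.

\begin{theorem}\label{thm:uniform}
For every $k$-permutation $\pi$,\; $\Ex(Q_\pi,n)\le n\left(2^{O(k)}+O(\alpha(n)/k)^{3k-2}\right)2^{\alpha(n)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $\pi$ is not unimodal, then $\Ex(Q_\pi,n)=\Omega\Big(n\binom{\alpha(n)-O(1)}{d(\pi)}2^{\alpha(n)}\Big)$.
\end{theorem}

So a factor of the form $(\alpha(n)/k)^{\Theta(k)}$ is needed in Theorem~\ref{thm:uniform}. By~\cite{CGKMS,KS}, that theorem also bounds the sorting time of \textsc{Greedy} and the \textsc{SmoothHeap}.

\subsection{Relation to Earlier Techniques}

The upper bound starts from the Ackermann-type decomposition used for Davenport--Schinzel sequences~\cite{HS,ASS}. Following Nivasch~\cite{Nivasch} we count rows of large weight, and following Pettie~\cite{Pettie} we describe each row by a tree. Lemma~\ref{lem:hats} is a variant of the heavy/light argument of~\cite{CPY}, which builds on~\cite{MT,Geneson}. In the recurrence of~\cite{CPY}, each column trimmed from the pattern costs a factor $\alpha(n)$. Our main new ingredients, Lemmas~\ref{lem:costly} and~\ref{lem:deep}, identify the trimming steps that cost only a constant. The second is in the spirit of Pettie's counting of ``feathers''~\cite{Pettie}.

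The lower bound shows that every remaining step does cost $\alpha(n)$. It uses composition and shuffling in the tradition of~\cite{HS,ASS,Pettie}, and the family $D_i$ below is essentially the construction of~\cite{CPY}. The new features are that rows and columns are shuffled simultaneously, and that a geometric invariant allows the construction to be iterated along a chain.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the results we cite. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:d} proves Corollary~\ref{cor:worst}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and Fragments.}
A pattern with one 1 per column and no empty row is written as the word that lists the rows of its 1s. The hat is $121$; it has two \emph{feet} and a \emph{peak}. The word $Q=Q_\pi$ is a concatenation of $k$ hats. \emph{Contracting} an interval of columns, that is, replacing it by the OR of its columns, preserves $w$-freeness for every word $w$.

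A \emph{fragment} is obtained from $Q$ by deleting zero or more hats and then taking a nonempty factor (contiguous subword). What remains of a hat is a \emph{piece}, which is \emph{complete} if it has length 3. Only the first and last pieces can be incomplete. \emph{Subfragments} of a fragment $w$ are obtained from $w$ in the same way. We write $w^-$, ${}^-w$, and $\check w$ for $w$ without its last letter, its first letter, and its highest piece, respectively. Every $w$-free matrix is $Q$-free.

Part (a) below is the usual observation about formations; cf.~\cite{Klazar,Nivasch}.

\begin{lemma}\label{lem:ext}
Let $w$ be a word of length $t$.
\begin{enumerate}
\item[(a)] If $t$ rows all have 1s in each of $t$ disjoint column intervals, then they contain $w$.
\item[(b)] Let $w=uw'v$ with $w'$ nonempty, and let $X$ be a column interval. Suppose $t(M+1)$ rows all have 1s in each of $|u|$ disjoint intervals left of $X$ and $|v|$ disjoint intervals right of $X$. If every $M$ of these rows contain $w'$ inside $X$, then the rows contain $w$.
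\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take one letter from each interval. For (b), find $w'$ in rows number $t,2t,\dots,Mt$. There are at least $t-1$ spare rows below, above, and between these, which is enough for the letters not in $w'$.
\end{proof}

\paragraph{Ackermann's Function.}
Let $f_0(z)=z+1$ and $f_i(z)=f_{i-1}^{(z)}(z)$, where the superscript denotes iteration. Let $\alpha(n)=\min\{i:f_i(3)\ge n\}$. The usual definitions of $\alpha$ differ from this one by $O(1)$. For the two-parameter version we need only the standard fact that $\alpha(n,m)\le i+O(1)$ when $z\ge3$, $n\ge zm$, and $m\le2^{f_i(z)}$.

\paragraph{Known Bounds.}
We use (\ref{eq:cpy}) in the weak form $\Ex(Q,n)\le n2^{O(k^2+\alpha(n))}$, together with the following.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite{MT,Geneson,Fox,GT}} If $R$ is a $k\times k$ permutation matrix with every row, or every column, repeated $s$ times, then $\Ex(R,n,m)=O_{k,s}(n+m)$. For $s\le2$ the constant is $2^{O(k)}$.
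\item[(b)] {\rm\cite{HS,FH,CPY}} For $k\ge2$ we have $\Ex(Q_\pi,n)=\Omega(n\alpha(n))$. If $\pi$ is monotone, then $\Ex(Q_\pi,n,m)=O_k(n\alpha(n,m)+n+m)$.
\item[(c)] {\rm\cite{Keszegh}} Suppose the letters of $v$ are all above, or all below, those of $u$. If $x$ is the first letter of $v$ and $x'$ is the last letter of $u$, then $\Ex(uv,n,m)\le\Ex(ux,n,m)+\Ex(x'v,n,m)$.
\end{enumerate}
\end{theorem}

Part (c) is Keszegh's joining argument: in a $uv$-free matrix, the 1s that end a copy of $ux$ avoid $x'v$, and the others avoid $ux$.

\section{The Upper Bound}\label{sec:upper}

\subsection{Counting Hats}

Cut the columns of a matrix into \emph{slabs} of width $B$ and its rows into \emph{bands} of consecutive rows. A slab meets a band in a \emph{block}, and meets a row in a \emph{segment}. A segment is \emph{long} if it has at least three 1s. A block is \emph{heavy} if it has at least $B$ long segments.

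\begin{lemma}\label{lem:hats}
There is an integer $C=2^{O(k)}$ such that a $Q$-free matrix with $\mu$ slabs and $\nu$ bands has at most $C(\mu+\nu)$ heavy blocks, and at most $CB(\mu+\nu)$ long segments outside heavy blocks.
\end{lemma}
\begin{proof}
Among any $B$ long segments in one slab, two have their second 1 in the same column, and these two contain a hat. So the heavy blocks form a $P_\pi$-free $\nu\times\mu$ matrix, and Theorem~\ref{thm:known}(a) bounds their number.

Scan the other blocks of each slab upwards and group them into chunks with between $B$ and $2B$ long segments, leaving fewer than $B$ long segments over. Mark the lowest block of each chunk. Any two marks in one slab enclose a hat, so the marks avoid $P_\pi$ with doubled rows. Hence there are at most $2^{O(k)}(\mu+\nu)$ chunks.
\end{proof}

\begin{corollary}\label{cor:select}
Let $G\ge BH$. Suppose a $Q$-free matrix has $\mu$ slabs and $n'\ge G\mu$ rows, cut into bands of $G$ rows (the last may be shorter). One can select at most $H$ slabs for each band so that all but $6Cn'/H$ rows have all their long segments in selected slabs.
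\end{corollary}
\begin{proof}
Here $\mu+\nu\le3n'/G$. Select the heavy blocks in every band that has at most $H$ of them. The other bands hold at most $3Cn'/H$ rows. At most $3CBn'/G\le 3Cn'/H$ long segments lie outside heavy blocks.
\end{proof}

\subsection{Frames and Row Trees}

Fix $n$ and put $I=\alpha(n)+1$ and $H=30CI$. Call a quantity \emph{moderate} if it is at most $2^{O((k+I)^3)}$. Let $Z=2^{c_0(k+I)^3}$. The moderate quantities below do not depend on $c_0$, and we choose the absolute constant $c_0$ so that $Z$ is much larger than all of them.

\begin{definition}
For a fragment $w$ of length $t$ and $0\le i\le I$, let $r_i(w)$ be the least $r\ge0$ with the following property. For every integer $z\ge Z$ and every power of two $m\le2^{f_i(z)-z}$, a $w$-free matrix with $m$ columns has at most $mz^{4^t(i+1)}$ rows of weight greater than $r$.
\end{definition}

Clearly $r_0(w)\le2$, and $r_i(w)=0$ when $t=1$. For the induction step, fix $w$ with $t\ge2$, a level $i\ge1$, and admissible $z$ and $m$. Put
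\[
e=4^{t-1}(i+1),\qquad N=mz^{4e},
\]
and let $A$ be a $w$-free matrix with $m$ columns and $N$ rows, each of weight at least 2. To prove $r_i(w)\le r$ for some $r\ge1$, it suffices to find a row of weight at most $r$ in every such $A$. Note that for shorter fragments $w'$ and $j\le i$, the exponent in the definition of $r_j(w')$ is at most $e$.

\paragraph{Frames.}
A \emph{level-$j$ frame} $\Phi$ is a column interval divided into $m_\Phi$ equal \emph{cells}, together with a parameter $z_\Phi\ge Z$. Here $m_\Phi$ is a power of two and $m_\Phi\le2^{f_j(z_\Phi)-z_\Phi}$. The frames form a tree. Its root has level $i$ and parameter $z$, and the cells of the root are the columns of $A$.

For a frame $\Phi$ of level $j\ge1$ and $0\le\ell\le z_\Phi$, put
\[
z_\ell=f_{j-1}^{(\ell)}(z_\Phi),\qquad B_\ell=\min\{m_\Phi,2^{z_\ell-z_\Phi}\}.
\]
Thus $B_0=1$ and $B_{z_\Phi}=m_\Phi$. For each $\ell$ with $B_\ell<m_\Phi$, partition $\Phi$ into intervals of $B_{\ell+1}$ cells. Each interval is a child $\Psi$ of $\Phi$. It has level $j-1$ and parameter $z_\ell$, and each of its cells consists of $B_\Psi=B_\ell$ cells of $\Phi$. If two different children overlap, then the narrower one lies inside a single cell of the wider one. Summing over the children of $\Phi$ gives
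\begin{equation}\label{eq:sums}
\sum_\Psi B_\Psi m_\Psi\le z_\Phi m_\Phi,\qquad
\sum_\Psi m_\Psi z_\Psi^{4e-1}\le m_\Phi\sum_{b\ge0}2^{-b}(z_\Phi+b)^{4e-1}\le4m_\Phi z_\Phi^{4e-1}.
\end{equation}
The last step holds because $z_\Phi\ge12e$, so that $(1+b/z_\Phi)^{4e}\le\exp(b/3)$.

Call a set of rows a \emph{crowd} if it has at least $N/K$ rows, and \emph{negligible} if it has at most $KN/Z$ rows, for a moderate $K$. A negligible set is a tiny fraction of any crowd. By (\ref{eq:sums}), the sum of $m_\Phi z_\Phi^{4e-1}$ over all frames is at most $4^{i+1}N/Z$. Therefore:
\begin{equation}\label{eq:negl}
\text{a set with at most $Km_\Phi z_\Phi^{4e-1}$ rows charged to each frame $\Phi$ is negligible.}
\end{equation}

\paragraph{Row Trees.}
Each row $a$ \emph{belongs} to one frame $\Phi_j(a)$ at each level. The frame $\Phi_i(a)$ is the root, and $\Phi_{j-1}(a)$ is the narrowest child of $\Phi_j(a)$ that contains all the 1s of $a$. The \emph{level-$j$ nodes} of $a$ are the cells of $\Phi_j(a)$ in which $a$ has a 1. Their number $\omega_j(a)$ is at least 2. Moreover $\omega_0(a)=2$, and $\omega_i(a)$ is the weight of $a$.

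The nodes of $a$ form a forest under inclusion, whose leaves are the 1s of $a$. The \emph{degree} of a node is its number of children. A node is \emph{branching} if its degree is at least 2 and \emph{long} if its degree is at least 3. If $\lambda_j(a)$ is the total degree of the long level-$j$ nodes, then
\begin{equation}\label{eq:double}
\omega_{j+1}(a)\le2\omega_j(a)+\lambda_j(a).
\end{equation}

\paragraph{Regular Rows.}
Given a crowd, consider each frame $\Psi$ with parent $\Phi$. Cut the rows of the crowd that belong to $\Psi$ into bands of
\[
G_\Psi=B_\Psi z_\Phi^{e+1}
\]
rows. If there are at least $G_\Psi m_\Psi$ rows, apply Corollary~\ref{cor:select} with the cells of $\Phi$ contracted to columns and the cells of $\Psi$ as slabs. Call a row \emph{regular} if, at every level $j<i$, its band is full and all its long nodes are selected cells of that band.

Frames with too few rows and short bands account for at most $G_\Psi m_\Psi$ rows per $\Psi$, which is negligible by (\ref{eq:sums}) and (\ref{eq:negl}). The corollary loses at most a fraction $1/(5I)$ per level. So at least $3/4$ of the crowd is regular.

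\subsection{Establishing the Recurrences}

Call a row \emph{tame} if the following hold for each $j<i$, where $s$ is its number of long level-$j$ nodes.
\begin{enumerate}
\item[(T1)] A long level-$j$ node has degree at most $r_{j+1}(w^-)$ unless it is the rightmost level-$j$ node, and degree at most $r_{j+1}({}^-w)$ unless it is the leftmost.
\item[(T2)] We have $s<t$. If $s\ge2$, then each long level-$j$ node has degree at most $r_{j+1}(w')$ for some factor $w'$ of $w$ of length $t-s+1$.
\end{enumerate}
Since $\omega_j\ge2$, at least one of the two bounds in (T1) applies to each long node.

\begin{lemma}\label{lem:tame}
At least half of the rows of $A$ are tame.
\end{lemma}
\begin{proof}
Take all rows as the crowd, and consider a full band in a level-$j$ frame $\Psi$ with parent $\Phi$. The \emph{type} of a regular row lists its long level-$j$ nodes, or the first $t$ of them if there are more. For each listed node, it also records whether the node is leftmost or rightmost, and for which proper factors $w'$ its degree exceeds $r_{j+1}(w')$.

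The listed nodes are among the $H$ selected cells, so the number of types is moderate. Hence the rows whose type occurs fewer than $t(B_\Psi z_\Phi^e+2)$ times in their band form a negligible set, over all bands and levels.

Consider any other type. Lemma~\ref{lem:ext}(a) gives $s<t$. If the degree of a listed node $X$ exceeds $r_{j+1}(w')$, then any $B_\Psi z_\Phi^e+1$ rows of the type contain $w'$ inside $X$. Now Lemma~\ref{lem:ext}(b) gives (T1), using all the columns on one side of $X$ as an interval. It gives (T2) using the other $s-1$ long nodes as the intervals.
\end{proof}

This lemma suffices for Theorem~\ref{thm:uniform}. For the rest of this subsection, assume that $w$ has at least three pieces.

Call $w$ \emph{right-closed} if at least one of the following holds.
\begin{enumerate}
\item[(C1)] The last letter of $w$ occurs only once.
\item[(C2)] Some proper prefix $y$ of $w$ has length at least 2, consists of whole pieces, and uses a set of letters that is consecutive in value among the letters of $w$.
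\end{enumerate}
Define \emph{left-closed} symmetrically. If $w$ is not right-closed, then its first piece is a single letter, so $w$ is left-closed. After reflecting if necessary, \emph{we assume that $w$ is left-closed}.

A long node is \emph{costly} if $w$ is right-closed or the node is the rightmost one of its level. A level is costly for a row if the row has a costly node at that level. Define
\begin{align*}
\rho_j&=1+\max\{r_{j'}(w') : w'\text{ a proper subfragment of }w,\ j'\le\min\{j+1,i\}\},\\
\eta_j&=\begin{cases}0&\text{if $w$ is right-closed,}\\ r_{j+1}(w^-)&\text{otherwise.}\end{cases}
\end{align*}
A tame row has $\lambda_j\le t\rho_j$ at every level, and $\lambda_j\le t\eta_j$ at levels that are not costly. Let $j_0(a)$ be the largest $j$ with $\omega_j(a)\le2\rho_j+1$.

The idea of the next lemma is that nearby rows which share a costly node must stay in the same frames afterwards. They then cannot have many more long nodes.

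\begin{lemma}\label{lem:costly}
Every crowd contains a row $a$ with at most $t^2$ costly levels $j>j_0(a)$.
\end{lemma}
\begin{proof}
Suppose not. Pass to a crowd whose rows share costly levels $j_1>\dots>j_L$, where $L=t^2+1$ and $j_L>j_0(a)$ for each row $a$. Then $\omega_j(a)>2\rho_j+1$ for all $j\ge j_L$.

In each full level-$j_1$ band, choose the selected cell that is a costly node of the most regular rows, and keep only those rows. Divide the kept rows of the band into \emph{bundles} of $D=2t2^t(2H)^{t^2}$ consecutive rows. As $D$ is moderate, the leftovers are negligible, and the bundled rows form a crowd. The rows of a bundle share a costly node $X$. Bundles in the same frame occupy disjoint ranges of rows.

\medskip\noindent\emph{Few bundles split.}
Say that a bundle \emph{splits} at level $j$, where $j_L\le j<j_1$, if its rows belong to the same frame $\Phi$ at level $j+1$ but not to the same frame at level $j$. Their level-$j$ frames all contain $X$. So the bundle has rows $a$ and $b$ such that $\Phi_j(a)$ lies in one cell $Y\supseteq X$ of $\Psi=\Phi_j(b)$.

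Row $a$ meets more than $\rho_j$ cells of $\Phi$ inside $Y$. Row $b$ has more than $\rho_j$ level-$j$ nodes on one side of $Y$. If $w$ is not right-closed, then $X$ is rightmost in $b$, so this side is the left. In all cases $w$ is closed on this side. We count the bundles for which it is the right side; the other count is symmetric. Fix $\Psi$, and write $B=B_\Psi$ and $G=G_\Psi$.

Suppose (C1) holds and $2Bz_\Phi^e+3$ bundles have the same $Y$. The rows $a$ of the even-numbered bundles contain $w^-$ inside $Y$. The row $b$ of a suitable odd-numbered bundle supplies the last letter of $w$, a contradiction. So at most $5Bm_\Psi z_\Phi^e$ bundles are counted for $\Psi$.

Suppose (C2) holds and $n'>2Gm_\Psi z_\Phi^e$ bundles are counted for $\Psi$. Cut them into bands of $G$ consecutive bundles. Apply Corollary~\ref{cor:select} to their rows $a$, each of which is a single long segment. At least $4n'/5$ of these rows lie in selected slabs. Call a band \emph{rich} if more than $Bz_\Phi^e$ of its bundles have the same $Y$. There are at most $2n'/G$ bands, and one that is not rich has at most $HBz_\Phi^e\le G/10$ rows in selected slabs. So at least $n'/(2G)>m_\Psi z_\Phi^e$ bands are rich.

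Each rich band contains a copy of $y$ inside its popular cell $Y$. From each rich band take the row $b$ of one bundle with this $Y$, and keep only its level-$j$ nodes to the right of $Y$. This gives more than $m_\Psi z_\Phi^e$ rows of weight greater than $\rho_j$ on $m_\Psi\le m_\Phi$ columns. By the definition of $r_{j+1}$, they contain the suffix of $w$ that starts at the last letter of $y$. Replace the first 1 of this occurrence by the copy of $y$ in the same band. That copy is further left, and the other 1s of the occurrence are in other bands. We obtain $w$, a contradiction.

In both cases, (\ref{eq:sums}) shows that $O(m_\Phi z_\Phi^{2e+2})$ bundles split in $\Phi$. By (\ref{eq:negl}), the rows of splitting bundles are negligible.

\medskip\noindent\emph{Unsplit bundles contain $w$.}
The rows of unsplit bundles form a crowd. Form its bands and selected cells afresh. Some bundle has at least $D/2$ regular rows. At each level $j_2,\dots,j_L$ this bundle meets at most two bands, so the long nodes of its regular rows are among $2H$ cells. Hence $t2^t$ rows share long nodes $X_2,\dots,X_L$ at these levels.

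Any two of these $t^2$ intervals are nested or disjoint. So either $t$ of them are pairwise disjoint, or $t+1$ of them are nested. In the first case Lemma~\ref{lem:ext}(a) gives $w$. In the second case, for successive members $X'\subset X''$ of the nest, every row has a 1 in $X''\setminus X'$, because $X''$ is branching. Some $t$ rows agree, for all $t$ such pairs, on a side of $X'$ that holds such a 1. Again Lemma~\ref{lem:ext}(a) gives $w$.
\end{proof}

A \emph{top interval} of $w$ is a proper factor that consists of the $s$ highest pieces, for some $s\ge2$. A node is \emph{deep} if some downward path starting at it contains $t+2$ branching nodes. When $w$ has a top interval, deep nodes are rare, and this removes the factor 2 from (\ref{eq:double}).

\begin{lemma}\label{lem:deep}
Suppose $w$ has a top interval $y$. All but a negligible set of rows $a$ have at most $3r_j(\check w)+2$ deep nodes at each level $j>j_0(a)$.
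\end{lemma}
\begin{proof}
Fix $j$, put $r=r_j(\check w)$, and consider the rows that violate the bound at level $j$. For each of their deep level-$j$ nodes, fix a witnessing path and call its second lowest branching node the \emph{seed}. The row has at least three 1s in the seed. We discard three negligible sets of rows, and then show that the remainder is negligible.

First, discard the at most $m$ rows that hold the topmost 1 of a column. Now every seed of a row contains a hat whose feet are in that row.

Second, call a level-$j$ node $X$ of a row $a$ \emph{blocked} if $A$ has a copy of $y$ in the columns of $X$, entirely above $a$. In each level-$j$ frame the blocked nodes form a $\check w$-free matrix. Indeed, in an occurrence of $\check w$, the entries that come from $y$ could be replaced by the copy of $y$ above any one of them, giving $w$. So by (\ref{eq:negl}) we may discard the rows with more than $r$ blocked nodes. Call unblocked deep level-$j$ nodes \emph{marked}. Every remaining row has more than $2r+2$ marked nodes.

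Third, for each cell $S$ of each frame of level $j'>j$, consider the rows of that frame that have a marked node with seed $S$. Among them choose a \emph{leader} $b$ for which the widths of $\Phi_{j'-1}(b),\dots,\Phi_j(b)$ are lexicographically largest. Discard those of these rows that belong to $\Phi_j(b)$.

In all the rows just discarded, $S$ has the same ancestors up to level $j$. In each row, $t$ of these ancestors are branching. Record their levels and, for each one, a side on which it has a second child. There are at most $3^I$ records, and by Lemma~\ref{lem:ext}(a) no record occurs $t$ times. So we discard a moderate number of rows per cell, which is negligible in total.

For any other row $a$ with seed $S$, look at the first level at which its frame differs from that of $b$. There the frame of $a$ lies inside the node of $b$ that contains $S$. Hence \emph{$\Phi_j(a)$ lies inside a marked node of $b$.}

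Finally, consider the remaining rows of a level-$j$ frame $\Psi$, and suppose there are more than $3m_\Psi z_\Psi^e+1$ of them. The highest $m_\Psi z_\Psi^e+1$ contain $y$, since they have $\omega_j>\rho_j$. Call the other rows \emph{low}. The leader associated with a marked node of a low row cannot be below this copy of $y$, because its own node containing $\Psi$ is unblocked. So the leader is above all low rows. Thus every marked node of a low row contains a hat that lies above all low rows.

List, from left to right, the cells of $\Psi$ that are marked in some low row. Ignoring the first and last of them, each low row has more than $r$ marked nodes in odd places of the list, or more than $r$ in even places. More than $m_\Psi z_\Psi^e$ low rows agree on the parity, so $\check w$ occurs in the cells of that parity. There is an unused listed cell in every gap of this occurrence and at both of its ends. The hat in the appropriate one supplies the highest piece of $w$, a contradiction. By (\ref{eq:negl}), the remaining rows are negligible.
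\end{proof}

\begin{lemma}\label{lem:rec}
With implied constants depending only on $k$,
\begin{align}
r_i(w)&=O\Big(\max_{j\le i}2^{i-j}\rho_j+\sum_{j<i}2^{i-j}\eta_j\Big)&&\text{always,}\label{eq:R1}\\
r_i(w)&=O\Big(\rho_i+\sum_{j<i}\big(\eta_j+r_j(\check w)+1\big)\Big)&&\text{if $w$ has a top interval.}\label{eq:R2}
\end{align}
\end{lemma}
\begin{proof}
Take the crowd of tame rows, and remove the exceptions of Lemma~\ref{lem:deep} if that lemma applies. Choose a row from this crowd by Lemma~\ref{lem:costly}. It has $\omega_{j_0}=O(\rho_{j_0})$. It has $\lambda_j\le t\eta_j$ at all levels $j_0\le j<i$ except at most $t^2+1$, and $\lambda_j\le t\rho_j$ at those. Iterating (\ref{eq:double}) from level $j_0$ gives (\ref{eq:R1}).

For (\ref{eq:R2}), take the forest of nodes of levels $j_0,\dots,i$, and delete the deep nodes and the long nodes. Each remaining component is a binary tree with at most $t+1$ branching nodes on any downward path, so it holds at most $2^{t+1}$ of the row's 1s. Its root either has level $j_0$ or is a child of a deleted node. If $\delta_j$ counts the deep level-$j$ nodes, then
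\[
\omega_i\le2^{t+1}\Big(\omega_{j_0}+\sum_{j_0\le j<i}(2\delta_j+\lambda_j)\Big).
\]
Now use $\delta_{j_0}\le\omega_{j_0}$ and Lemma~\ref{lem:deep}.
\end{proof}

\subsection{Analysis of the Recurrences}

\begin{lemma}\label{lem:uni}
If $w$ has length $t\ge2$, then $r_i(w)\le R_{i,t}:=2^{i+t}\binom{i+t-2}{t-2}$.
\end{lemma}
\begin{proof}
Put $R_{i,1}=0$ and induct on $t$ and $i$. The case $i=0$ is clear. For $i\ge1$, the definition of $r_{i-1}(w)$ and (\ref{eq:negl}) show that the rows with $\omega_{i-1}>r_{i-1}(w)$ are negligible. Choose a tame row outside this set, and let it have $s$ long nodes at level $i-1$. If $s\le1$, then $\lambda_{i-1}\le R_{i,t-1}$. If $s\ge2$, then
\[
\lambda_{i-1}\le sR_{i,t-s+1}\le s2^{2-s}R_{i,t-1}\le2R_{i,t-1}.
\]
By (\ref{eq:double}), the row has weight at most $2R_{i-1,t}+2R_{i,t-1}=R_{i,t}$.
\end{proof}

Define $d(w)$ as in Definition~\ref{def:d}, but allow only those directed subsequences whose tail has a piece in $w$ and whose other entries have complete pieces in $w$. Thus $d(Q)=d(\pi)$. Let $h(w)$ be the number of complete pieces of $w$ other than its highest piece. Neither parameter increases when we pass to a subfragment.

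\begin{lemma}\label{lem:valley}
Every fragment satisfies $r_i(w)=O_k(2^i(i+1)^{d(w)})$.
\end{lemma}
\begin{proof}
Induct on the length of $w$. If $w$ has at most two pieces, then $r_i(w)=O(i+1)$ by Theorem~\ref{thm:known}(b). Otherwise $\rho_j=O(2^j(j+1)^{d(w)})$ by induction. If $w$ has a top interval, apply (\ref{eq:R2}), noting that $\eta_j$ and $r_j(\check w)$ are at most $\rho_j$. If $w$ is right-closed, apply (\ref{eq:R1}) with $\eta_j=0$.

In the remaining case the first piece of $w$ is a single letter, and all other pieces are complete. The corresponding entries of $\pi$, read from left to right, form a rigid directed subsequence $\sigma$, because (C2) fails and there is no top interval. Both end pieces of $w^-$ are incomplete, so $\sigma$ extends every chain counted by $d(w^-)$. Hence $d(w^-)\le d(w)-1$. So $\eta_j=O(2^j(j+1)^{d(w)-1})$, and (\ref{eq:R1}) gives the claim.
\end{proof}

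\begin{lemma}\label{lem:unimodal}
If $\pi$ is unimodal, then every fragment satisfies $r_i(w)=O_k((i+1)^{h(w)})$.
\end{lemma}
\begin{proof}
Suppose $h(w)=0$, and delete the topmost 1 of each column of a $w$-free matrix. The result avoids the word obtained from $w$ by replacing its complete hat $aba$, if there is one, by $aaa$. So $\Ex(w,n,m)=O(n+m)$ by Theorem~\ref{thm:known}(a), and $r_i(w)=O(1)$.

Now let $h(w)\ge1$ and induct on the length. As before, we may assume that $w$ has at least three pieces. By unimodality its two highest pieces form a top interval $y$.

If the second highest piece is incomplete, then it is an end piece. Up to reflection $w=yv$, where the pieces of $v$ descend. Theorem~\ref{thm:known}(c) reduces $w$ to a fragment with $h=0$ and a monotone fragment. So $r_i(w)=O(i+1)$.

Otherwise $h(\check w)=h(w)-1$. If $w$ is not right-closed, then its last piece is complete, since (C1) fails, and is not the highest, since (C2) fails. In that case $h(w^-)=h(w)-1$ as well. Now (\ref{eq:R2}) gives the claim.
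\end{proof}

It remains to pass from tall matrices to square ones.

\begin{lemma}\label{lem:square}
Every fragment satisfies $\Ex(w,n)\le O(n\,r_I(w))+n\cdot\min\{2^{O(k)}I^4,\,O_k(I)\}$.
\end{lemma}
\begin{proof}
Pad a $w$-free matrix with zeros so that its side $n$ is a power of two. We still have $n\le2^{f_I(Z)-Z}$. By (\ref{eq:cpy}) there is a $\Lambda=2^{O(k^2+I)}$ with $\Ex(Q,n')\le\Lambda n'$ for all $n'\le n$. Put $\Gamma=Z^{4^{3k}(I+1)}$, and let $B=2^b$ be the least power of two with $B\ge\min\{n,\Lambda\Gamma\}$. Then $b\le2^{O(k)}I^4$.

Contract the slabs of width $B$. If $B<n$, then at most $\Gamma n/B\le n/\Lambda$ contracted rows have weight greater than $r_I(w)$. As there are at most $n/\Lambda$ columns, these rows have total weight at most $n$. So the contracted matrix has weight at most $(r_I(w)+1)n$, and this also holds if $B=n$. The segments that are not long hold at most twice as many 1s.

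For each power of two $B'\le B$, Lemma~\ref{lem:hats} with $B'\times B'$ blocks shows that there are $O(Cn)$ long segments of width $B'$. We bound the weight of the long segments of width $B$ in two ways.

First, a long segment with $x$ long dyadic subsegments, counting itself, has at most $2(x+1)\le4x$ 1s. This gives a total of $O(Cbn)\le2^{O(k)}I^4n$.

Second, if a slab has $n_s$ long segments, then they have weight at most $\lceil n_s/B\rceil\Ex(Q,B)$. By (\ref{eq:cpy}) the total is $O(Cn)2^{O(k^2+\alpha(B))}$. This is $O_k(nI)$, since $\alpha(B)\le\alpha(I)+O_k(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} and of the upper bounds in Theorem~\ref{thm:main}]
We have
\[
2^{3k}\binom{I+3k-2}{3k-2}\le2^{O(k)}+O(\alpha(n)/k)^{3k-2},
\]
so Theorem~\ref{thm:uniform} follows from Lemmas~\ref{lem:uni} and~\ref{lem:square}. The non-unimodal bound follows from Lemmas~\ref{lem:valley} and~\ref{lem:square}. Monotone $\pi$ are covered by Theorem~\ref{thm:known}(b).

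For any other unimodal $\pi$, reflect so that $\pi(1)=1$ and $\pi(k)=M<k$. Then $\pi$ begins with $1,\dots,M-1$. Write $Q=uv$, where $u$ consists of the first $M-1$ hats, and apply Theorem~\ref{thm:known}(c). The fragment $ux$ is monotone, and $h(x'v)=k-M\ge1$. Theorem~\ref{thm:known}(b) and Lemmas~\ref{lem:unimodal} and~\ref{lem:square} give $\Ex(Q,n)=O_k(n\alpha(n)^{k-M})$.
\end{proof}

\section{Lower Bounds via Layouts}\label{sec:lower}

\paragraph{Layouts.}
We draw a matrix in the plane together with points at which other matrices may be inserted. A \emph{layout} has finitely many points called \emph{sites}, no two on a horizontal or vertical line. Each \emph{column site} represents one column. Each \emph{row site} carries an ordered \emph{group} of consecutive rows, all drawn at its height. Columns and groups are ordered as in the drawing. Every 1 must lie directly below its column site and directly to the right of its row site.

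A \emph{weak hat} consists of two 1s in one row (the feet) and a 1 in a higher row (the peak) whose column lies weakly between them. We require that no weak hat lies within one group. So the bounding box of a weak hat has positive width and height. A group is \emph{increasing} if each of its rows lies strictly to the left of the next higher row, and \emph{decreasing} if each lies strictly to the right of it.

A \emph{family} $F$ of weight $\mu$ gives, for all $p,q\ge1$, a nonempty layout $F(p,q)$ with $p$ 1s in each column, $q$ rows in each group, and $\mu$ 1s in each row. The family is increasing or decreasing if all its groups are.

\paragraph{Placements.}
We treat the two cases of Theorem~\ref{thm:main} together.
\begin{itemize}
\item In the \emph{general regime}, all sites are \emph{active}, and $\sigma$ is \emph{admissible} if it is rigid.
\item In the \emph{unimodal regime}, only row sites are active, and $\sigma$ is admissible if its tail is its minimum and lies in no proper interval.
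\end{itemize}
The last entry of an admissible $\sigma$ is neither its largest nor its smallest. A rigid $\sigma$ is also \emph{indecomposable}: it has no nonempty proper prefix whose entries are all smaller than the remaining entries. In particular, its minimum is at neither end.

An \emph{object} is an active site or the bounding box of a weak hat. A \emph{placement} of $\sigma$ is a sequence of objects $O_1,\dots,O_\ell$ such that all of $O_x$ lies weakly left of all of $O_y$ when $x<y$, and weakly below all of $O_y$ when $\sigma_x<\sigma_y$. Sites may repeat. A placement is \emph{trivial} if all its objects are the same site.

In an \emph{extended placement}, $O_\ell$ may also be a single 1, provided it lies strictly above the objects of all smaller entries. A layout is \emph{$\sigma$-free} if all its placements are trivial, and \emph{strongly $\sigma$-free} if all its extended placements are trivial. The matrix of a $\sigma$-free layout avoids $Q_\sigma$. Directly from the definitions,
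\begin{equation}\label{eq:interval}
\text{in an extended placement, the entries placed at any one site form an interval of $\sigma$.}
\end{equation}

The \emph{base families} $E^+$ and $E^-$ have weight 1. The layout $E^\pm(p,q)$ has $q$ columns and $p$ groups, which are increasing for $E^+$ and decreasing for $E^-$. In the general regime its sites form an increasing sequence, with the row sites first. In the unimodal regime its row sites form a decreasing sequence, and the column sites lie northeast of them all. There are no weak hats, so both families are $\sigma$-free for every admissible $\sigma$. In the unimodal regime they are strongly $\sigma$-free: $O_1,\dots,O_{\ell-1}$ must be the same site, and (\ref{eq:interval}) applies.

\subsection{Composition and Shuffling}

Both operations replace sites of an outer layout $U$ by tiny boxes that hold other layouts. Collapsing the horizontal and vertical range of each box to its site is weakly monotone in both coordinates. Suppose we assign to each object $O$ an object $\varphi(O)$ of $U$ that is contained in the collapsed image of $O$. Then $\varphi$ maps placements to placements.

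\paragraph{Composition.}
Let $F$ be an increasing family and $F'$ a decreasing family. Let $V=F'(p,q)$ have $q'$ rows, and let $U=F(p,q')$. To form $(F\circ F')(p,q)$, replace each row site of $U$ by a box holding a copy of $V$, and identify the rows of its group with the rows of that copy, in order.

The weights add. Two rows $a<b$ of a new group appear from left to right in the order $b\cdots b\,a\cdots a\,b\cdots b$, with no shared column. So no weak hat lies within a group.

\begin{lemma}\label{lem:compose}
Let $\sigma$ be admissible. If $F$ is $\sigma$-free and $F'$ is strongly $\sigma$-free, then $F\circ F'$ is $\sigma$-free.
\end{lemma}
\begin{proof}
If a site lies in a box, or a weak hat has its left foot or its peak in a box, let $\varphi$ map it to the site of such a box. Every other object is an object of $U$, and $\varphi$ fixes it. Since $U$ is $\sigma$-free, the objects of a nontrivial placement all map to the site of one box. In particular, they all meet that box.

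A weak hat with its peak in the box and its feet in a lower group of $U$ extends beyond both sides of the box. This leaves no room for the other objects. So every weak hat in the placement has its left foot in the box. If its right foot is also in the box, then it is a weak hat of $V$. Only $O_\ell$ can extend to the right of the box, and it must do so, since $V$ is $\sigma$-free.

Since $\sigma_\ell$ is not the maximum, the peak of $O_\ell$ is in the same group of $U$ as its feet. That group is increasing in $U$, so the peak lies in the box. Replacing $O_\ell$ by its peak gives a nontrivial extended placement in $V$, a contradiction.
\end{proof}

\paragraph{Shuffling.}
From a family $F$ we define a family $F^*$ by \emph{expanding} the column sites, the row sites, or both. Let $F^*(0,q)$ be a lone column site, and let $F^*(p,0)$ be a lone row site with an empty group. For $p,q\ge1$ put
\[
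X=F^*(p-1,q),\qquad Y=F^*(p,q-1),\qquad U=F(p',q').
\]
Here $p'$ is the number of columns of $X$ if column sites are expanded, and $p'=p$ otherwise. Likewise $q'$ is the number of groups of $Y$ if row sites are expanded, and $q'=q$ otherwise. Obtain $F^*(p,q)$ from $U$ as follows.
\begin{itemize}
\item To expand a column site, replace it by a box holding two copies $X_1,X_2$ of $X$, with $X_2$ northeast of $X_1$. Let $a_1<\dots<a_{p'}$ be the rows with a 1 in the old column. Replace the 1 of $a_s$ by two 1s, one in the $s$th column from the right of $X_1$ and one in the $s$th column from the left of $X_2$.
\item To expand a row site, replace it by a box holding a copy of $Y$. Add the $s$th row of the old group to the $s$th group of $Y$, either always at the top (sign $+$) or always at the bottom (sign $-$).
\end{itemize}
Every column now has $p$ 1s and every group has $q$ rows. The weight doubles if column sites are expanded, and is unchanged otherwise. A row added to a group of $Y$ has all its 1s to the right of the box. So if row sites are expanded, then $F^*$ is increasing for sign $+$ and decreasing for sign $-$. If they are not expanded and $F$ is decreasing, then $F^*$ is decreasing.

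Call the rows of $U$ \emph{global} and the other rows \emph{local}. Every weak hat of $F^*(p,q)$ is of one of three kinds.
\begin{description}
\item[Local.] Its feet are in a local row. Global 1s in the columns of a box lie below the box, so the whole weak hat lies in one copy of $X$ or $Y$.
\item[Mixed.] Its feet are global and its peak is local to some box. Then the feet are lower than the box, because global rows at the height of a box lie entirely to its right.
\item[Global.] Both of its rows are global. The pairs of 1s made from one column of $U$ are strictly nested, with higher rows outside. So the feet come from different columns of $U$, and the weak hat collapses to a weak hat of $U$.
\end{description}

\begin{lemma}\label{lem:shuffle}
Let $\sigma$ be admissible, and expand exactly the active sites. If $F$ is $\sigma$-free, then so is $F^*$.
\end{lemma}
\begin{proof}
Induct on $p+q$. Let $\varphi$ map a global weak hat to its collapse. Let it map every other object to the site of the box that contains the object or its peak. Since $U$ is $\sigma$-free, the objects of a placement all map to the site of one box.

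Suppose no object is mixed. Then the placement lies in a copy of $Y$ or in $X_1\cup X_2$. The latter occurs only in the general regime, where indecomposability confines the placement to $X_1$ or to $X_2$. So the placement is trivial by induction.

Suppose some object is mixed. If the box replaces a row site, then this object extends beyond both sides of the box, which is impossible. So the box replaces a column site, and $\sigma$ is rigid. The mixed object extends below the box, while every object has its top in the box. So it represents the minimum of $\sigma$, and it is the only mixed object.

The minimum is at neither end of $\sigma$, so there are objects inside the box on both sides of it. Hence one of its feet is under $X_1$ and the other is under $X_2$. All earlier objects then lie in $X_1$ and all later ones in $X_2$. This contradicts indecomposability.
\end{proof}

\subsection{Strongly Free Families}

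The next lemma starts the construction in the general regime. Let $D_0=E^-$, and obtain $D_i$ from $D_{i-1}$ by shuffling with only the column sites expanded. Then $D_i$ is a decreasing family of weight $2^i$, and the sites of each of its layouts form an increasing sequence.

\begin{lemma}\label{lem:start}
In the general regime, $D_i$ is strongly $\sigma$-free for every rigid $\sigma$.
\end{lemma}
\begin{proof}
Say that a row \emph{spans} a weak hat $O$ if it is drawn strictly above $O$, its site is weakly left of $O$, and it has a 1 weakly right of $O$. We first show, by induction along the construction, that no row $b$ spans a weak hat $O$.

If $b$ is local, then both feet of $O$ are in the columns of one copy of $X$. A global row has only one 1 there, so $O$ is local to that copy, and induction applies. If $b$ and $O$ are both global, then $b$ spans the collapse of $O$ in $U$. If $b$ is global and the peak of $O$ is in a box, then the site of $b$ is northwest of that box, although the sites increase. This proves the claim.

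Rescale so that all sites lie on the diagonal. Then all 1s lie strictly below the diagonal, so the only object weakly northwest of a site is that site itself. Take a nontrivial extended placement, and let $\sigma_s$ be the minimum. If $O_s$ were a site, then $O_1=O_s$, and the placement would be trivial by (\ref{eq:interval}) and rigidity. So $O_s$ is a weak hat.

By indecomposability there are $x<s<y$ with $\sigma_x>\sigma_y$. If $O_y$ were a site, then $O_x=O_y$, and $O_s$ would be that site too. So $O_y$ is a weak hat or a single 1. Let $\xi$ be its peak in the first case and $O_y$ itself in the second. Then $\xi$ is strictly above $O_s$ and weakly right of it, and
\[
\operatorname{height}(\xi)\le\operatorname{bottom}(O_x)\le\operatorname{right}(O_x)\le\operatorname{left}(O_s).
\]
The row site of $\xi$ is on the diagonal, so the row of $\xi$ spans $O_s$, a contradiction.
\end{proof}

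The next lemma moves one step along a chain.

\begin{lemma}\label{lem:step}
Let $\sigma'\sqsubset\sigma$ be admissible. Suppose we have an increasing and a decreasing $\sigma'$-free family. From one of them, by moving sites and possibly reflecting, we obtain a decreasing, strongly $\sigma$-free family.
\end{lemma}
\begin{proof}
If $\sigma'$ and $\sigma$ have the same tail, use the decreasing family unchanged. An extended placement of $\sigma$ restricts to a placement of $\sigma'$, which is trivial. By (\ref{eq:interval}) and admissibility, the whole placement is trivial.

Otherwise $\sigma_1$ does not occur in $\sigma'$. If $\sigma'$ and $\sigma$ have the same direction, let $V_0$ be a layout of the decreasing family. If not, let $V_0$ be the left--right reflection of a layout of the increasing family, so that its row sites are to the right of their 1s. In both cases the groups of $V_0$ are decreasing. Also, the entries of $\sigma'$, read in the direction of $\sigma$, have only trivial placements in $V_0$. Obtain a layout $V$ from $V_0$ by two moves, neither of which changes a weak hat.
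\begin{enumerate}
\item Move the row sites horizontally to the left of all columns. Make them an increasing sequence if $\sigma_1>\sigma_2$, and a decreasing sequence otherwise.
\item In the general regime, if the maximum of $\sigma$ is not in $\sigma'$, move the column sites vertically above all rows. Make them an increasing sequence if the largest entry of $\sigma$ precedes the second largest, and a decreasing sequence otherwise.
\end{enumerate}
Consider a nontrivial extended placement of $\sigma$ in $V$. If some $O_x$ with $x\ge2$ is a row site, then so are $O_1$ and $O_2$. These two cannot be equal, by (\ref{eq:interval}), and they cannot be distinct, by the order we chose. So only $O_1$ can be a row site. In the same way, if the column sites were moved, then only the maximum can be placed at one of them.

Thus the entries of $\sigma'$ are placed at weak hats or at unmoved column sites, with one possible exception: $\sigma_\ell$ may belong to $\sigma'$ and be placed at a single 1. In that case $\sigma_\ell$ is the tail of $\sigma'$, so $V_0$ was reflected. We then replace this 1 by its row site in $V_0$, which is at the same height and further right.

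We now have a placement in $V_0$, and it must be trivial. So all entries of $\sigma'$ are at one unmoved active column site. This means that $\sigma$ is rigid and its maximum is in $\sigma'$. By (\ref{eq:interval}), the placement of $\sigma$ is trivial, a contradiction.
\end{proof}

\subsection{The Construction}

Let $\sigma^1\sqsubset\dots\sqsubset\sigma^d$ be admissible. For $1\le s\le d$ define
\[
T^\pm_{s,0}=E^\pm,\qquad T^\pm_{s,i}=\big(T^+_{s,i-1}\circ V_{s,i-1}\big)^*,
\]
where the shuffle expands the active sites and uses sign $\pm$. The family $V_{1,i}$ is $D_i$ in the general regime and $E^-$ in the unimodal regime. For $s\ge2$, the family $V_{s,i}$ is obtained from $T^\pm_{s-1,i}$ by Lemma~\ref{lem:step}. By Lemmas~\ref{lem:compose}--\ref{lem:step}, $T^\pm_{s,i}$ is $\sigma^s$-free.

Let $\beta=2$ in the general regime and $\beta=1$ in the unimodal regime. The weight $\mu_{s,i}$ of $T^\pm_{s,i}$ satisfies $\mu_{s,i}=\beta(\mu_{s,i-1}+\mu_{s-1,i-1})$, with $\mu_{s,0}=1$ and $\mu_{0,i}=\beta^i$. Hence
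\begin{equation}\label{eq:mu}
\mu_{s,i}=\beta^i\sum_{j\le s}\binom ij\le4^i.
\end{equation}
The \emph{size} of a layout is its number of sites plus its number of rows.

\begin{lemma}\label{lem:size}
For $p,q\le x$, the layouts $T^\pm_{s,i}(p,q)$ and $V_{s,i}(p,q)$ have size at most $f_{i+2}(10x)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:step} preserves sizes, so it suffices to consider $T^\pm_{s,i}$ and $D_i$. For $i=0$ the size is at most $3x^2$. Let $i\ge1$ and $g=f_{i+1}$, so that $g(u)\ge u2^u$. By induction, layouts of index $i-1$ with parameters at most $u$, where $u\ge10$, have size at most $g(10u)\le g^{(2)}(u)$. Their compositions therefore have size at most $g^{(4)}(u)^2$.

Suppose that in one shuffling step $X$ and $Y$ have size at most $u$, where $u\ge10x$. Then the result has size at most $2u\cdot g^{(4)}(u)^2\le g^{(5)}(u)$. The recursion has depth at most $p+q\le2x$. So the final size is at most $g^{(10x)}(10x)=f_{i+2}(10x)$.
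\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bounds in Theorem~\ref{thm:main}]
We may assume $i=\alpha(n)-4\ge0$. Let $\mu=\mu_{d,i}$. Every row and every column of $T^+_{d,i}(\mu,1)$ has weight $\mu$, so its matrix is square. Since $10\cdot4^i\le f_{i+2}(3)$, its side $n_0$ satisfies
\[
n_0\le f_{i+2}(10\cdot4^i)\le f_{i+3}(3)<n.
\]
Put $\lfloor n/n_0\rfloor$ copies of this matrix along a diagonal, which increases in the general regime and decreases in the unimodal regime. Every hat lies in one copy. So does every occurrence of $Q_{\sigma^d}$, because $\sigma^d$ is indecomposable in the first regime and starts with its minimum in the second. Thus the resulting matrix, or its reflection, avoids $Q_\pi$. By (\ref{eq:mu}),
\[
\Ex(Q_\pi,n)\ge\frac n2\,\beta^i\binom id.
\]
If $\pi$ is not unimodal, use the general regime with $d=d(\pi)$.

If $\pi$ is monotone, use Theorem~\ref{thm:known}(b). For any other unimodal $\pi$, assume $\pi(1)=1$ and $\pi(k)=M<k$. The entries of value at least $M-1$ form a unimodal sequence of length $k-M+2$ that starts with its smallest entry and ends with its second smallest. Any such sequence is admissible in the unimodal regime, because an interval that contains the tail and another entry contains both ends.

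If the length exceeds 3, then the third smallest entry is next to one of the ends. Delete that end and read the sequence from the other end. The result has the same form and precedes the old sequence under $\sqsubset$. Repeating this gives a chain of $d=k-M$ admissible sequences.
\end{proof}

\section{The Range of the Exponent}\label{sec:d}

\begin{lemma}\label{lem:chains}
Let $\sigma$ be a directed subsequence of length $\ell$.
\begin{enumerate}
\item[(a)] If $\sigma$ starts with its maximum, and its minimum precedes its second largest entry, then $\sigma$ is rigid and ends a chain of length $\ell-2$.
\item[(b)] If $\sigma$ is rigid and $\tau$ is obtained by appending an entry that is neither largest nor smallest in $\tau$, then $\tau$ is rigid and $\sigma\sqsubset\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An interval that contains the maximum and another entry contains the second largest entry. It then contains the minimum, and hence everything. So $\sigma$ is rigid.

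Now let $\ell>3$. If the last entry is the second largest and the third largest precedes the minimum, delete the first entry and reverse. Otherwise delete the last entry. The result $\sigma'$ again satisfies the hypothesis, and $\sigma'\sqsubset\sigma$. The claim follows by induction.

(b) Take an interval of $\tau$ with at least two entries that contains the tail or the maximum. Neither of these is the last entry of $\sigma$, so the interval contains at least two entries of $\sigma$. By rigidity it contains all of $\sigma$, and hence the new entry too. The relation $\sigma\sqsubset\tau$ is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Lengths strictly increase along a chain, so $d(\pi)\le k-2$. By Lemma~\ref{lem:chains}(a), equality holds for $(k,1,2,\dots,k-1)$. A non-unimodal $\pi$ contains the rigid pattern $(3,1,2)$ in one of the two directions, so $d(\pi)\ge1$.

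Let $\pi$ be random, and let $L$ be the set of its $c$ largest entries. Reflect so that the entry $k$ is to the right of the entry $1$. With probability $1-O(1/c+c^2/k)$, all of the following hold.
\begin{itemize}
\item No entry of $L\cup\{1\}$ is in the first $c$ or last $c$ positions, and no two of these entries are adjacent.
\item Some entry of $L$ is to the left of $1$.
\item The entry $x$ that follows $k$ lies between the smallest and the largest of the first $c$ entries.
\end{itemize}
Of the first $c$ entries, keep only the smallest and the largest. Of $L$, keep only $k$ and one entry to the left of $1$. Together with all the other entries, this leaves $k'=k-2c+4$ entries. Among them, let $\sigma'$ run leftwards from $k$ to the second entry, and let $\sigma$ run rightwards from the first entry to $x$. Then $\sigma'\sqsubset\sigma$, and $\sigma'$ satisfies Lemma~\ref{lem:chains}(a).

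We check that $\sigma$ is rigid. Consider an interval with at least two entries. If it contains the tail, then it contains the first two entries, hence $x$, and hence everything. If it contains $k$, then it contains the other kept entry of $L$, hence $1$, and hence everything.

So $\sigma$ ends a chain of length $|\sigma'|-1=|\sigma|-3$. Appending the remaining entries one at a time, by Lemma~\ref{lem:chains}(b), gives $d(\pi)\ge k'-3=k-2c+1$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Theorem~\ref{thm:main} gives the best running time that can be deduced from $Q_\pi$-freeness alone, for every fixed $\pi$. Our lower bounds concern the extremal function only. They do not show that \textsc{Greedy} or the \textsc{SmoothHeap} ever produces such dense matrices.

The dependence on $k$ is not fully settled. We have not optimized the constants in Theorem~\ref{thm:main}, and it is natural to ask whether Theorem~\ref{thm:uniform} holds with exponent $k-2$. One can also ask whether its $2^{O(k)}$ term can be replaced by a polynomial in the F\"uredi--Hajnal limit $\lim_{n\to\infty}\Ex(P_\pi,n)/n$.

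\end{document}
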